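\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\DeclareMathOperator{\Clo}{Clo}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{Coarse classification of minimal clones generated by semiprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Brady's coarse classification of binary minimal clones to semiprojections, the last open case among Rosenberg's five types. For every arity $k\ge3$ the possible sets of absorption identities come from four explicit families of algebras: conservative algebras, algebras built from groups with an irreducible action of $S_{k-1}$, one dispersive algebra, and one meld. The classification meets all of Brady's requirements except testability in polynomial time. We show that no classification meets that requirement as well, for any $k\ge 3$, unless $\mathrm{P}=\mathrm{PSPACE}$.
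\end{abstract}

\tableofcontents

\section{Introduction}

Finding the minimal clones on a finite set is a long-standing problem; see \cite{quackenbush,szendrei} for surveys. We begin with the terminology, which is that of \cite{brady}. Algebras are finite unless they are free.

\begin{defn}
An algebra is a \emph{projection algebra} if its operations are projections, and is \emph{nontrivial} otherwise. A nontrivial algebra $\bA$ is \emph{clone-minimal} if each member of $\Clo(\bA)$ other than a projection generates $\Clo(\bA)$. An \emph{absorption identity} is an identity with a single variable on one side. A \emph{semiprojection} is an operation $s$ of arity $k\ge3$, not a projection, such that $s(a_1,\dots,a_k)=a_1$ whenever two of the $a_i$ coincide.
\end{defn}

By Rosenberg's theorem \cite{rosenberg}, a minimal clone is generated by a unary operation, an idempotent binary operation, a majority operation, the operation $x+y+z$ of a vector space over $\mathbb{F}_2$, or a semiprojection. Brady proposed the following standard for refining this list.

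\begin{defn}[Brady \cite{brady}]
A property $\cP$ of algebras $(A,f)$ is \emph{nice} if:
\begin{itemize}
\item[(N1)] it can be tested in polynomial time from the table of $f$;
\item[(N2)] when $f$ has $\cP$, every nontrivial $g\in\Clo(f)$ generates a nontrivial operation with $\cP$;
\item[(N3)] one fixed nontrivial algebra $\bA_\cP$ lies in the variety of every nontrivial algebra with $\cP$;
\item[(N4)] the finite algebras with $\cP$ form a pseudovariety.
\end{itemize}
A \emph{coarse classification} of a class of minimal clones is a list of nice properties such that, in each clone of the class, exactly one of them is held by a nontrivial operation.
\end{defn}

The unary, majority and $\mathbb{F}_2$-affine cases are described by nice properties. The main theorem of \cite{brady}, together with \cite{brady-width}, settles the binary case. The types there are affine algebras, spirals, rectangular bands, $p$-cyclic groupoids, partial semilattices, melds and dispersive algebras. In particular it lists the sets of absorption identities that a binary minimal clone can have. Brady asked whether semiprojections can be treated in the same way, which would complete Rosenberg's classification in this coarse sense. We answer this question.

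\begin{defn}\label{models}
Fix $k\ge3$ and put $[k]=\{1,\dots,k\}$. The \emph{models} of arity $k$ are the following algebras. Each has one $k$-ary operation $s$, which returns its first argument except where stated.
\begin{enumerate}
\item Let $\rho$ be a \emph{bitransitive} relation on $[k]$: it is reflexive, transitive and not the equality relation, and $\Aut(\rho)$ is transitive on the pairs $(a,b)\in\rho$ with $a\ne b$. The algebra $\bB_\rho$ has universe $[k]$, and $s(\bar a)=a_2$ if $\bar a$ is an ordering of $[k]$ with $(a_1,a_2)\in\rho$.
\item Let $\Sym\{2,\dots,k\}$ act by automorphisms on a finite group $G\neq1$, with no invariant subgroups except $1$ and $G$. Let $1\ne\gamma\in G$. The algebra $\bG_{G,\gamma}$ has universe $G\sqcup\{2,\dots,k\}$, and
\[
s(g,\sigma2,\dots,\sigma k)=\sigma(\gamma)\,g\qquad(g\in G,\ \sigma\in\Sym\{2,\dots,k\}).
\]
\item The \emph{dispersive} algebra $\bD_k$ has universe $[k]\cup\{\infty\}$, and $s(\bar a)=\infty$ if $\bar a$ is an ordering of $[k]$ with $a_1=1$.
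\item The \emph{meld} $\bM_k$ has universe $[k]\cup\{\infty\}$, and $s(\bar a)=\infty$ if $\bar a$ is an ordering of $[k]$ with $a_1\in\{1,2\}$.
\end{enumerate}
The \emph{type} of a model is its family, together with the isomorphism class of $\rho$ in family 1, or of $G$ with its action in family 2.
\end{defn}

\begin{thm}\label{main}
Every minimal clone on a finite set $A$ that is generated by a $k$-ary semiprojection has a $k$-ary generator $s$ such that $\Var(A,s)$ contains a model. The algebra $(A,s)$ satisfies exactly the absorption identities of this model, and the type of the model depends only on the clone. Conversely, every model is clone-minimal.
\end{thm}

Together with \cite{rosenberg,brady}, this determines the possible absorption identities of all minimal clones on finite sets. It also gives three of the four niceness conditions.

\begin{thm}\label{pseudo}
For each type there is a property satisfying (N2), (N3) and (N4), with $\bA_\cP$ a model of that type, such that exactly one of these properties is held by a nontrivial operation in any minimal clone generated by a semiprojection.
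\end{thm}

Our proof of Theorem \ref{pseudo} is not constructive, and one would like to have (N1) as well. This is possible for $k=2$ by \cite{brady}. For every larger arity it is not, under a standard complexity assumption.

\begin{thm}\label{hard}
Fix $k\ge3$. It is $\mathrm{PSPACE}$-hard to decide whether a $k$-ary semiprojection, given by its table, generates a minimal clone. If the minimal clones generated by $k$-ary semiprojections have a coarse classification, then $\mathrm{P}=\mathrm{PSPACE}$.
\end{thm}

Earlier classifications of semiprojections restrict either the domain or the operation. Cs\'ak\'any \cite{csakany} treated three-element sets, and Sch\"olzel \cite{scholzel} four-element sets. Je\v{z}ek and Quackenbush \cite{jq} treated conservative operations, and the algebras $\bB_\rho$ are theirs. Semiprojections like that of $\bD_k$ were used by P\'alfy \cite{palfy}.

For $k=2$ the formulas of Definition \ref{models} produce the two-element semilattice, $p$-cyclic groupoids, a dispersive groupoid and a meld, which explains our names. The second family is much richer for larger $k$. It contains every irreducible $\mathbb{F}_pS_{k-1}$-module, and for $k\ge6$ the group $A_{k-1}$ with the conjugation action. Like \cite{brady}, we do not list the individual clones of each type, and we do not address the conjectures on binary dispersive algebras made there.

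Section \ref{s-tools} collects the basic tools and Section \ref{s-models} examines the models. Theorems \ref{main} and \ref{pseudo} are proved in Section \ref{s-proof}, and Theorem \ref{hard} in Section \ref{s-hard}.

\section{Basic tools}\label{s-tools}

Fix $k\ge3$. Our algebras have one $k$-ary operation $s$, which returns its first argument whenever two arguments are equal. Right orbits, iteration, passage to a smallest nontrivial algebra, and the use of Proposition \ref{minors} are all adapted from \cite{brady}.

The \emph{leading variable} of a term is its leftmost variable. On any set of fewer than $k$ elements a term acts as the projection onto that variable, so the leading variable is determined by the term operation. A term is \emph{trivial} if it equals its leading variable.

Every term is built from its leading variable by a sequence of \emph{steps} $u\mapsto s(u,g_2,\dots,g_k)$, where the $g_i$ are terms. A step is \emph{degenerate} if two of its $k$ arguments have the same leading variable. An \emph{$l$-term} is a term in $\bar x=(x_1,\dots,x_k)$ with leading variable $x_l$; inside compositions we write $f$ for $f(\bar x)$. The $1$-term operations form a monoid under
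\[
f*g=f(g,x_2,\dots,x_k).
\]
The group $\Sym\{2,\dots,k\}$ acts on this monoid by automorphisms, through $\sigma(f)=f(x_1,x_{\sigma2},\dots,x_{\sigma k})$.

\begin{prop}[Kearnes \cite{kearnes}, L\'evai and P\'alfy \cite{lp}]\label{absorb}
If $\bA$ is clone-minimal and $\bB\in\Var(\bA)$ is nontrivial, then $\bB$ is clone-minimal and satisfies the same absorption identities as $\bA$.
\end{prop}

\begin{prop}\label{minors}
In a clone-minimal algebra, a term which is trivial on all assignments with at most $k$ distinct values is trivial.
\end{prop}
\begin{proof}
Such a term generates only projections in arity $k$, so it does not generate $s$.
\end{proof}

The \emph{orbit} $O(a)$ is the least set containing $a$ and closed under all maps $u\mapsto s(u,b_2,\dots,b_k)$. If $\bar a$ generates $\bB$, then $O(a_l)$ is the set of values of $l$-terms at $\bar a$, and $B=\bigcup_lO(a_l)$. In a clone-minimal algebra any nontrivial $1$-term can replace $s$ as the basic operation. This changes neither leading variables nor orbits, and we do it freely.

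\begin{defn}
A $1$-term $f$ \emph{moves} $\bar b$ if $f(\bar b)\ne b_1$. The set of such tuples is $\supp f$. An element $b$ is \emph{movable} if $O(b)\ne\{b\}$. A $k$-tuple is \emph{active} if its entries do not form a projection subalgebra. Two distinct elements are \emph{adjacent} if some active tuple contains both.
\end{defn}

Activity does not depend on the order of the entries. At an inactive tuple, such as one with a repeated entry, every term returns its leading variable.

Suppose $\bB$ is a nontrivial algebra of least size in its variety. Then every active tuple generates $\bB$, and every proper quotient of $\bB$ is a projection algebra.

\begin{lem}\label{steer}
Let $\bar a$ be an active tuple of such a $\bB$. Let $f,g$ be $k$-ary terms whose values at $\bar a$ are adjacent, and let $d\in O(f(\bar a))$. Then there is a term $f'$, with the leading variable of $f$, such that $f'(\bar a)=d$ and $f'$ agrees with $f$ at every tuple where the values of $f$ and $g$ are not adjacent.
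\end{lem}
\begin{proof}
Choose terms $h_i$ making $(f,g,h_3,\dots,h_k)$ active at $\bar a$, and a $1$-term $w$ sending this active tuple to $d$. Put $f'=w(f,g,h_3,\dots,h_k)$.
\end{proof}

\section{The four families of models}\label{s-models}

The algebras $\bB_\rho$ are clone-minimal by \cite{jq}; Corollary \ref{rho-min} below gives another proof. Here we handle the other families.

\begin{prop}\label{model-min}
The algebras $\bG_{G,\gamma}$, $\bD_k$ and $\bM_k$ are clone-minimal. The monoid of $1$-term operations of $\bG_{G,\gamma}$ is isomorphic to $G$, compatibly with the action of $\Sym\{2,\dots,k\}$.
\end{prop}
\begin{proof}
It suffices to show two things. A nontrivial term must be nontrivial on some assignment with at most $k$ values, and a nontrivial $1$-term must generate $s$.

In $\bG_{G,\gamma}$ a step either does nothing or multiplies its first argument by some $\sigma(\gamma)$. Which of these happens is unaffected by changing values inside $G$. So all variables with values in $G$ may be given the value of the leading variable, which leaves at most $k$ values. It also follows that each $1$-term $f$ is the operation of Definition \ref{models} with $\gamma$ replaced by $\gamma_f=f(1_G,2,\dots,k)$. We have $\gamma_{f*g}=\gamma_f\gamma_g$ and $\gamma_{\sigma(f)}=\sigma(\gamma_f)$. The orbit of any element other than $1$ generates $G$. Hence $f\mapsto\gamma_f$ is an isomorphism, and each nontrivial $f$ generates $s$.

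In $\bD_k$ a degenerate step does nothing. If a term has a nondegenerate step, give the leading variables of that step's arguments the values $1,\dots,k$ in order, and all other variables the value $1$. The term then evaluates to $\infty$. In particular, every nontrivial $1$-term equals $s$.

In $\bM_k$ consider the partial order whose only strict relations are those of the chain $1<\infty<2$. The operation $s$ is monotone in its first argument, since $s(1,\dots)\le\infty\le s(2,\dots)$. It is monotone in the other arguments as well. Indeed, when $1$ is moved all other entries are maximal, and when $2$ is moved they are all minimal.

Suppose a term is nontrivial on some assignment. By symmetry its leading variable has the value $1$ and the term has the value $\infty$. Replacing every $\infty$ in the assignment by $2$ cannot decrease the result, so $k$ values suffice. Finally, $\Sym\{1,2\}\times\Sym\{3,\dots,k\}$ acts by automorphisms and $\infty$ is immovable. So for any nontrivial $1$-term $f$, the $*$-product of all the $\sigma(f)$ equals $s$.
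\end{proof}

In the second family the model determines all identities, not only the absorption identities.

\begin{prop}
If $\bA$ is clone-minimal and $\bG_{G,\gamma}\in\Var(\bA)$, then $\Var(\bA)=\Var(\bG_{G,\gamma})$.
\end{prop}
\begin{proof}
By Proposition \ref{absorb}, $s^{*|G|}$ is trivial on $\bA$. So each map $v\mapsto s(v,\bar z)$ is a permutation of $A$ whose inverse is given by a term. Let $p\approx q$ hold in the model, and let $x$ be the leading variable of $p$. Undoing the steps of $p$ in reverse order gives a term $\Lambda(v)$, injective in $v$, with $\Lambda(p)\approx x$. The absorption identity $\Lambda(q)\approx x$ holds in the model, hence in $\bA$. Thus $p\approx q$ holds in $\bA$.
\end{proof}

\section{Proving the classification}\label{s-proof}

Let $\bA=(A,s)$ be clone-minimal. Let $\mathcal B$ be a set of representatives of the isomorphism classes of the smallest nontrivial algebras in $\Var(\bA)$. A \emph{tuple} now means a $k$-tuple from a member of $\mathcal B$. Put
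\[
L=\{\bar b:\ \bar b\text{ is active and }b_2\in O(b_1)\}.
\]
The argument runs as follows.
\begin{itemize}
\item If $L\ne\emptyset$, a term of minimal support leads to a conservative term, and so to $\bB_\rho$.
\item If $L=\emptyset$, a smallest algebra splits into $k$ sorts. If an element can be kept from moving by changing the other entries within their sorts, we find $\bM_k$.
\item Otherwise we find $\bD_k$, or else all steps can be undone and we find $\bG_{G,\gamma}$.
\end{itemize}

\subsection{The conservative case}

Assume that $L\neq\emptyset$.

\begin{lem}\label{min-t}
There is a nontrivial $1$-term $t$ with the following properties, where $S=\supp t$ and $E=\{\bar b\in S:t(\bar b)=b_2\}$.
\begin{itemize}
\item[(a)] If $\bar b\in S$, then $e(\bar b):=(b_1,t(\bar b),b_3,\dots,b_k)$ lies in $E$.
\item[(b)] Suppose a $1$-term $f$ has $\supp f\subseteq S$ and sends some $\bar b\in L$ to an element adjacent to $b_1$. Then $\supp f=S$.
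\end{itemize}
\end{lem}
\begin{proof}
Among the $1$-terms that send some $\bar b$ to $b_2\ne b_1$, choose $t$ with inclusion-minimal support. Iterating $t$ in its second argument keeps this property and does not enlarge the support. We may therefore assume $t(x_1,t,x_3,\dots,x_k)=t$, which gives (a). For (b), apply Lemma \ref{steer} to $x_1$ and $f$. It gives a $1$-term with support inside $\supp f$ which sends $\bar b$ to $b_2$. Now use minimality.
\end{proof}

\begin{lem}\label{test}
Suppose $\bar a,\bar a'\in S$ and no isomorphism carries $\bar a$ to $\bar a'$. Then some $1$-term moves exactly one of them, and sends it to an element adjacent to its first entry.
\end{lem}
\begin{proof}
Each tuple generates its algebra. So, after interchanging them if necessary, there are terms $r,r'$ which differ at $\bar a$ and agree at $\bar a'$.

On the algebra containing $\bar a$, put $u\equiv v$ if for every unary polynomial $p$ and all $b_i$ we have
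\[
(a_1,b_2,\dots,p(u),\dots,b_k)\in S\iff(a_1,b_2,\dots,p(v),\dots,b_k)\in S,
\]
where $p$ may stand in any one position other than the first. This relation is a congruence. It separates $a_1$ from $t(\bar a)$, by Lemma \ref{min-t}(a). The quotient is therefore nontrivial, so $\equiv$ is equality.

Choose $p$ and $b_i$ witnessing $r(\bar a)\not\equiv r'(\bar a)$, and write all the constants as terms in $\bar a$. This gives two terms of the form $t(x_1,g_2,\dots,g_k)$ which agree at $\bar a'$, and exactly one of which moves $\bar a$. One of the two moves exactly one of our tuples. The adjacency follows from Lemma \ref{min-t}(a).
\end{proof}

\begin{lem}\label{one-orbit}
The set $\mathcal B$ has a single member $\bB$, and $E$ is a single orbit of $\Aut(\bB)$.
\end{lem}
\begin{proof}
Suppose two tuples of $E$ are not related by an isomorphism, and take $g$ from Lemma \ref{test}. The term $g(x_1,t,x_3,\dots,x_k)$ has support inside $S$ and agrees with $g$ on $E\subseteq L$. This contradicts Lemma \ref{min-t}(b). By Proposition \ref{absorb}, $t$ is nontrivial on every member of $\mathcal B$. So $E$ contains a tuple from each member, and there is only one.
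\end{proof}

Fix $\bar c\in E$. Put $\bar c[z]=(c_1,z,c_3,\dots,c_k)$ and $Z=\{z:t(\bar c[z])=c_2\}$. Then $S$ consists of the automorphic images of the tuples $\bar c[z]$ with $z\in Z$.

For $p\in O(c_1)$ choose a $1$-term $w_p$ with $w_p(\bar c)=p$, and let $t_p=w_p(x_1,t,x_3,\dots,x_k)$. Then $\supp t_p\subseteq S$, and
\begin{equation}\label{tp}
\bar b\in S,\quad \varphi\in\Aut(\bB),\quad e(\bar b)=\varphi(\bar c)\quad\Longrightarrow\quad(b_1,t_p(\bar b),b_3,\dots,b_k)=\varphi(\bar c[p]).
\end{equation}
For $p\ne c_1$ the term $t_p$ is nontrivial, so it can serve as the basic operation. Hence the orbits $O(b)$ are the reachability sets of the digraph whose arcs are the automorphic images of $(c_1,p)$. In particular, the movable elements form the $\Aut(\bB)$-orbit $U$ of $c_1$.

\begin{lem}\label{bip}
If $c_2\notin U$, then $S=E$.
\end{lem}
\begin{proof}
Here every arc ends at an immovable element. So no element of $U$ lies in the orbit of another element, and every active tuple contains all of $U$. Suppose that $z\in Z\setminus\{c_2\}$. No automorphism carries $\bar c$ to $\bar c[z]$, because $t(\bar c)=c_2$ while $t(\bar c[z])\ne z$. Take $g$ from Lemma \ref{test} for these two tuples.

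\textbf{Case 1: $|U|\ge2$.} To simplify notation, say $c_3\in U$. We find a tuple of terms, beginning with $x_3$, which is active at $\bar c[z]$ and inactive at $\bar c$.

If $g$ moves $\bar c$, take $(x_3,g,x_2,x_4,\dots,x_k)$. At $\bar c$ this omits $c_1$, and at $\bar c[z]$ it is a reordering of $\bar c[z]$. If instead $g$ moves $\bar c[z]$, then its value there lies in an active tuple, which must contain $c_1$ and $c_3$. Take $(x_3,g,x_1,h_4,\dots,h_k)$, with the $h_i$ chosen to give that tuple at $\bar c[z]$. At $\bar c$ the entry $c_1$ is repeated.

Applying a suitable $1$-term gives a term $g_3$ with $g_3(\bar c)=c_3$ and $g_3(\bar c[z])\ne c_3$. Now $t(x_1,t,g_3,x_4,\dots,x_k)$ has support inside $S$ and sends $\bar c$ to $c_2$. It does not move $\bar c[z]$, since its arguments there omit $c_3$. This contradicts Lemma \ref{min-t}(b).

\textbf{Case 2: $U=\{c_1\}$.} Then $B=O(c_1)\cup\{c_3,\dots,c_k\}$, so $z\in O(c_1)$. Write $\{p,q\}=\{c_2,z\}$, where $g$ moves $\bar c[p]$ but not $\bar c[q]$. By Lemma \ref{steer} applied to $x_1$ and $g$, we may assume that $g(\bar c[p])=p$. Define
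\[
g'=t_q(x_1,g,x_3,\dots,x_k),\qquad h=t_p(g',x_2,\dots,x_k),\qquad f=g(x_1,h,x_3,\dots,x_k).
\]
The term $g'$ moves $\bar c[p]$ but not $\bar c[q]$. By \eqref{tp}, and because moved values are immovable, the tuple $(b_1,h(\bar b),b_3,\dots,b_k)$ is
\begin{itemize}
\item an automorphic image of $\bar c[q]$ if $\bar b\in\supp g'$;
\item an automorphic image of $\bar c[p]$ if $\bar b\in S\setminus\supp g'$;
\item a tuple with a repeated entry otherwise.
\end{itemize}
So $\supp f=S\setminus\supp g'$, a proper subset of $S$. But $f$ sends $\bar c[q]\in L$ to $p$, which is adjacent to $c_1$. This again contradicts Lemma \ref{min-t}(b).
\end{proof}

Suppose now that $c_2\in U$, and fix $\varphi\in\Aut(\bB)$ with $\varphi(c_1)=c_2$. As $\varphi$ has finite order, every arc lies on a directed cycle. So the orbits $O(b)$ partition $B$. Those with more than one element, which we call \emph{blocks}, are permuted transitively by $\Aut(\bB)$. Every active tuple meets every orbit.

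\begin{lem}\label{SinL}
If $c_2\in U$, then $S\subseteq L$.
\end{lem}
\begin{proof}
Suppose that $z\in Z\setminus O(c_1)$. Some entry $\varphi(c_l)$ of $\varphi(\bar c)$ lies in $O(z)$. Since $\varphi$ preserves $O(c_1)$, we have $c_l\notin O(c_1)$, and so $l\ge3$. By the description of $S$, no tuple of $S$ has its first and $l$th entries in the same orbit.

Choose terms $h_2,\dots,h_k$ with $h_m(\bar c[z])=\varphi(c_m)$, taking $h_2=t_{\varphi(c_2)}$ and taking $h_l$ to be a $2$-term. Put
\[
h=t_q(t,h_2,\dots,h_k),\qquad q=\varphi^{-1}(c_1).
\]
Outside $S$ the first two arguments both equal $x_1$, so $\supp h\subseteq S$. At $\bar c[z]$ we get $t_q(\varphi(\bar c))=c_1$. At $\bar c$ the first and $l$th arguments both lie in $O(c_2)$, so $h(\bar c)=t(\bar c)=c_2$. This contradicts Lemma \ref{min-t}(b).
\end{proof}

\begin{lem}\label{equiv}
If $c_2\in U$, then some $1$-term equals $x_2$ on $L$ and equals $x_1$ elsewhere.
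\end{lem}
\begin{proof}
Let $\cU$ be the set of $1$-terms with support inside $L$. We first show that
\begin{equation}\label{U}
\text{for all $\bar b\in L$ and $p\in O(b_1)$, some $u\in\cU$ has $u(\bar b)=p$.}
\end{equation}
Take $\psi\in\Aut(\bB)$ with $\psi(c_1)=b_1$. Choose terms $h_m$ with $h_m(\bar b)=\psi(c_m)$, where $h_2$ is a $2$-term. Then $u=t_{\psi^{-1}(p)}(x_1,h_2,\dots,h_k)$ has $u(\bar b)=p$, and $u\in\cU$ by Lemma \ref{SinL}.

Choose $h\in\cU$ for which $J=\{\bar b\in L:h(\bar b)=b_2\}$ is maximal. Suppose that $\bar a\in L\setminus J$. Put $b=h(\bar a)$ and $K=J\cup(B^k\setminus L)$. We will contradict maximality with a $1$-term that agrees with $h$ on $K$ and sends $\bar a$ to $a_2$. For $u,y\in\cU$ and any terms $\bar w=(w_3,\dots,w_k)$,
\begin{equation}\label{agree}
u(y,h,\bar w)\ \text{ and }\ u(y,x_2,\bar w)\ \text{ agree on }K.
\end{equation}
This is clear on $J$, and outside $L$ both terms equal $x_1$.

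If $b$ and $a_2$ are adjacent, take $y=h$. By \eqref{U} we can choose $\bar w$ and $u$ so that $u(h,x_2,\bar w)$ sends $\bar a$ to $a_2$. By \eqref{agree} this term agrees with $u(h,h,\bar w)=h$ on $K$, as required.

Suppose instead that $b$ and $a_2$ are not adjacent, and let $(c_1,q)$ be an automorphic image of $(b,a_2)$. Call a $1$-term $f$ \emph{free} if for each $d\in O(a_1)$ some $1$-term agrees with $f$ on $K$ and sends $\bar a$ to $d$. By Lemma \ref{steer}, $f$ is free as soon as some term has a value adjacent to that of $f$ at $\bar a$, but at no tuple of $K$. It suffices to show that all $1$-terms are free.

\emph{Some $1$-term is free.} The automorphic images of $(b,a_2)$ connect each block. If $b$ and $a_2$ had the same neighbours in their block, then so would $c_1$ and $c_2$. This is false, as $c_2$ is adjacent to $c_1$ but not to itself. So some $p\in O(a_1)$ is adjacent to exactly one element $b'$ of $\{b,a_2\}$. Use \eqref{U} to choose $y\in\cU$ with $y(\bar a)=p$, and then $\bar w$ and $u\in\cU$ with $u(p,b',\bar w(\bar a))=b'$. The two terms in \eqref{agree} take the adjacent values $p$ and $b'$ at $\bar a$, so both are free.

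\emph{Freeness spreads.} Suppose that the values of the $1$-terms $f,f'$ are nowhere adjacent and that $f$ is free. Choose $g$ agreeing with $f$ on $K$, with $g(\bar a)$ adjacent to $f'(\bar a)$. This $g$ shows that $f'$ is free. By \eqref{tp}, the values of $f$ and $t_q(f,f_2,\dots,f_k)$ are nowhere adjacent, so each of these terms is free if the other is. Every $1$-term is obtained from $x_1$ by such steps, because $t_q$ generates the clone. Hence all $1$-terms are free.
\end{proof}

\begin{prop}\label{cons}
If $L\ne\emptyset$, then the smallest nontrivial algebra in $\Var(\bA)$ is unique up to isomorphism. It is term equivalent to $\bB_\rho$, where $\rho=\{(a,b):b\in O(a)\}$.
\end{prop}
\begin{proof}
Lemma \ref{bip} or Lemma \ref{equiv} gives a nontrivial term which always returns one of its arguments. So $\{c_1,\dots,c_k\}$ is a subalgebra, and is therefore all of $B$.

If $c_2\in U$, then $\rho$ is an equivalence relation whose nontrivial classes have equal size. It is therefore bitransitive, and Lemma \ref{equiv} gives the operation of $\bB_\rho$.

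If $c_2\notin U$, then $\rho$ consists of the diagonal and the automorphic images of $(c_1,c_2)$, so it is again bitransitive. The operation of $\bB_\rho$ is the $*$-product of the terms $\sigma(t)$ over all $\sigma$ fixing $2$.
\end{proof}

\begin{cor}[\cite{jq}]\label{rho-min}
Each $\bB_\rho$ is clone-minimal.
\end{cor}
\begin{proof}
Its clone contains a minimal clone. As the universe has $k$ elements, this minimal clone is generated by a $k$-ary semiprojection. By Proposition \ref{cons} it is the clone of some $\bB_{\rho'}$. The relation $\rho'$ is contained in $\rho$ and is invariant under $\Aut(\rho)$, so $\rho'=\rho$.
\end{proof}

\subsection{Sorts and melds}

Now assume that $L=\emptyset$. Fix $\bB\in\mathcal B$ and an active tuple $\bar a$ of $\bB$. Call the sets $B_l=O(a_l)$ \emph{sorts}, and call a sort \emph{large} if it has more than one element. At least one sort is large. We do not assume that the sorts are disjoint.

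\begin{lem}\label{sorts}
The orbits of the entries of an active tuple are $B_1,\dots,B_k$ in some order, and each entry lies in only one sort. Hence a tuple with two entries in a common orbit is inactive, and degenerate steps do nothing on $\bB$.
\end{lem}
\begin{proof}
Let $\bar b$ be active, and choose indices $m(i)$ with $b_i\in B_{m(i)}$. Each $a_l$ lies in some $O(b_i)\subseteq O(a_{m(i)})$, and $L=\emptyset$ forces $l=m(i)$. So $m$ is a bijection, however it was chosen. It is therefore unique, and $a_{m(i)}\in O(b_i)$ for every $i$.
\end{proof}

A movable element occurs in an active tuple, so it has a unique sort. A \emph{sink} is an immovable element of a large sort. By Lemma \ref{sorts}, a tuple containing a sink is inactive. A movable $b\in B_l$ is \emph{blockable} if it is the $l$th entry of an inactive tuple in $B_1\times\dots\times B_k$.

A \emph{guard} is a tuple $\Gamma=(x_1,g_2,\dots,g_k)$ in which each $g_l$ is an $l$-term. We view it as a map $B^k\to B^k$, and write $\Gamma_y(\bar z)$ for the last $k-1$ entries of $\Gamma(y,\bar z)$. Guards are closed under composition and fix all inactive tuples. An active $\bar b$ can be sent by a guard to any tuple in $\{b_1\}\times O(b_2)\times\dots\times O(b_k)$.

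\begin{lem}\label{block}
Some guard $\Gamma$ makes every tuple with a blockable first entry inactive. Either all movable elements are blockable, or none is.
\end{lem}
\begin{proof}
Compose guards, making these tuples inactive one at a time. Suppose some movable $b_1$ is not blockable, and take an active $\bar b$ beginning with it. Then $\Gamma(\bar b)$ is active, so $f\circ\Gamma$ is nontrivial for some $1$-term $f$. This term generates the clone and moves no tuple with a blockable first entry. So no movable element is blockable.
\end{proof}

\begin{prop}\label{meld}
If all movable elements are blockable, then $\bM_k\in\Var(B,d)$ for some nontrivial $1$-term $d$.
\end{prop}
\begin{proof}
\textbf{Step 1.} \emph{A tuple in $B_1\times\dots\times B_k$ without sinks is active.} Starting from $\bar a$, it suffices to show that an entry of an active tuple can be replaced by any movable element of the same sort.

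Suppose that $(b,\bar z)$ is active and $(c,\bar z)$ is not, where $c\in O(b)$ is movable. Choose an active $(c,\bar w)$ with $w_l\in O(z_l)$. Choose a guard $\Delta$ with $\Delta_b(\bar z)=\bar w$, and a $1$-term $f$ moving $(c,\bar w)$. With $\Gamma$ as in Lemma \ref{block}, consider the term
\[
f\big(x_1,\Delta_y(\Gamma_{x_1}(x_2,\dots,x_k))\big).
\]
It is nontrivial at $\bar x=(c,\bar z)$, $y=b$. If two of the $x_i$ are equal, it is trivial by Lemma \ref{sorts}. If $y=x_l$ with $l\ge2$, then $\Delta_y$ does nothing and we get $f(\Gamma(\bar x))$. If $y=x_1$ we get $f(\Delta(\Gamma(\bar x)))$. In both of these cases the value is $x_1$, since either $x_1$ is immovable or $\Gamma(\bar x)$ is inactive. This contradicts Proposition \ref{minors}.

\textbf{Step 2.} \emph{Every large sort has a sink.} Let $B_1,\dots,B_j$ be the sorts with sinks. By Step 1, a movable element can only be blocked by a sink in another sort, so $j\ge2$.

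Taking $*$-products and using Step 1, we treat the tuples one at a time to find a $1$-term $d$ with the following property: it sends every active $\bar b$ for which $O(b_1)$ has a sink to a sink. Let $d_l$ be $d$ with $x_1$ and $x_l$ interchanged.

By Step 1 the tuple $(x_1,\dots,x_j,d_{j+1},\dots,d_k)$ is active at $\bar a$. So $f(x_1,\dots,x_j,d_{j+1},\dots,d_k)$ is nontrivial for some $1$-term $f$. If this term moves $\bar b$, then $b_{j+1},\dots,b_k$ occupy the sorts without sinks, so $b_1$ lies in a sort with a sink. As the term generates the clone, only $B_1,\dots,B_j$ are large.

\textbf{Step 3.} Use $d$ as the basic operation. It moves elements only to sinks, so every element outside $\{a_1,\dots,a_k\}$ is a sink. Identifying all the sinks gives a quotient with universe $[k]\cup\{\infty\}$. In it, $d(\bar b)=\infty$ if $\bar b$ is an ordering of $[k]$ with $b_1\le j$, and $d(\bar b)=b_1$ otherwise. It remains to show that $j=2$.

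Suppose $j\ge3$. For $l\ne m$, let $d^{m,l}(v)$ be $d$ applied to $v$ followed by the variables $x_i$ with $i\ne m$, but with $x_l$ replaced by $y$. Let $h_2$ be the result of applying all the $d^{2,l}$, $l\neq2$, to $x_2$ in succession. Let $h_3=d^{3,2}(x_3)$. Consider
\[
d(x_1,h_2,h_3,x_4,\dots,x_j,d_{j+1},\dots,d_k)
\]
on the quotient. Its $l$th argument equals $x_l$ or $\infty$. So it can only be nontrivial if $\bar x$ is an ordering of $[k]$ with $\{x_1,\dots,x_j\}=[j]$. If moreover $y=x_l$ for some $l$, then $h_2$ or $h_3$ equals $\infty$, and the term is trivial. But it is nontrivial at $\bar x=(1,\dots,k)$, $y=\infty$. This contradicts Proposition \ref{minors}.
\end{proof}

\subsection{The dispersive and group cases}

We keep the assumption $L=\emptyset$, and now suppose that no movable element is blockable. Let $M$ be the monoid of $1$-term operations of $\bB$. Call a tuple $(b,\bar z)$ \emph{reversible} if $v\mapsto f(v,\bar z)$ permutes $O(b)$ for every $f\in M$.

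\begin{lem}\label{disp}
Either $\bD_k\in\Var(B,e)$ for some nontrivial $1$-term $e$, or some guard $\Theta$ sends every active tuple to a reversible tuple.
\end{lem}
\begin{proof}
Let $e$ be an idempotent in the minimal ideal of $M$, so that $e\in M*f*M$ for all $f\in M$. If $v\mapsto e(v,\bar z)$ is the identity on $O(b)$, then $(b,\bar z)$ is reversible. So if $e$ is trivial we may take $\Theta$ to be the identity. Otherwise, use $e$ as the basic operation.

Suppose first that every $1$-term with a nondegenerate step is nontrivial on $\bB$. Evaluate terms at $(1,\dots,k)$ in $\bD_k$. An $l$-term with $l\ge2$ gives $l$. A $1$-term gives $1$ if it is trivial on $\bB$, and $\infty$ otherwise. So $\bD_k$ is a quotient of the free algebra of $\Var(B,e)$ on $k$ generators.

Otherwise, look at the last nondegenerate step of a trivial $1$-term that has one. It gives an identity $e(u,g_2,\dots,g_k)\approx x_1$. Since $e*e=e$, it follows that $e(x_1,g_2,\dots,g_k)\approx x_1$. After renaming variables, this says that $e\circ\Delta\approx x_1$ for some guard $\Delta$. We claim that for all $n$
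\begin{equation}\label{robust}
e\big(x_1,\ \Delta_{y_n}\circ\dots\circ\Delta_{y_1}\circ\Delta_{x_1}(x_2,\dots,x_k)\big)\approx x_1.
\end{equation}
By Proposition \ref{minors} and Lemma \ref{sorts}, we may assume that the $x_l$ are distinct and that each $y_i$ is one of them. The maps $\Delta_{y_i}$ with $y_i\ne x_1$ then do nothing. The last remaining map is $\Delta_{x_1}$, so the claim follows from $e\circ\Delta\approx x_1$.

For an active $\bar b$, consider the digraph on $O(b_2)\times\dots\times O(b_k)$ with arcs $\bar z\to\Delta_y(\bar z)$ for $y\in O(b_1)$. Let $\bar z$ lie in a strong component that no arc leaves. For every $v\in O(b_1)$, the vertex $\bar z$ is reachable from $\Delta_v(\bar z)$. So $e(v,\bar z)=v$ by \eqref{robust}, and $(b_1,\bar z)$ is reversible.

Finally, each $y\in O(b_1)$ is the value at $\bar b$ of a $1$-term $h$. Apply maps $\Delta_h$ to $(x_2,\dots,x_k)$ in succession, driving the active tuples into such components one at a time. A tuple that has arrived never leaves its component, so this produces $\Theta$.
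\end{proof}

\begin{lem}\label{one-sort}
If $\Theta$ as in Lemma \ref{disp} exists, then only one sort is large.
\end{lem}
\begin{proof}
Suppose that two sorts are large. A sink would block the movable elements of another large sort, so there are no sinks. Every tuple in $B_1\times\dots\times B_k$ then has a movable entry, and is active because that entry is not blockable. Thus the sorts are disjoint, and a tuple is active exactly when its entries lie in different sorts.

Call a $1$-term \emph{rigid} if its value depends only on its first argument and on the sorts of the others. No nontrivial $1$-term is rigid. Indeed, with a rigid term as the basic operation, collapsing one large sort to a point would give a nontrivial proper quotient. We will nevertheless construct a nontrivial rigid term.

\textbf{Step 1: undoing a term.} \emph{For each term $p$ with leading variable $x_1$ there is a term $\Lambda_p(v)$, in the variables of $p$ and a new leading variable $v$, which under every assignment permutes the sort of $x_1$ and sends $p$ to $x_1$.}

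Choose $f\in M$ with $f\circ\Theta$ nontrivial, and write $p$ using $f\circ\Theta$ as the basic operation. Its steps then have the form $p_i=f(p_{i-1},\bar z_i)$. Under any assignment, the tuple $(p_{i-1},\bar z_i)$ either is reversible or has two entries in one sort. In both cases $f(\cdot,\bar z_i)$ permutes the sort of $x_1$. If $N\ge2$ and $f^{*N}$ is idempotent, the inverse permutation is $f^{*(N-1)}(\cdot,\bar z_i)$. Compose these inverses to get $\Lambda_p$.

Applying Proposition \ref{minors} to $\Lambda_p(q)$ now shows:
\begin{equation}\label{equal}
\begin{gathered}
\text{terms $p,q$ with leading variable $x_1$ are equal}\\
\text{if they agree on all assignments with at most $k$ values.}
\end{gathered}
\end{equation}

\textbf{Step 2: switches.} An \emph{$l$-switch} for a $1$-term $g$ is a term $A(\bar x,y)$, with leading variable $x_1$, that has two properties. First, $A(\bar x,x_l)=g$. Second, $A(\bar x,y)=x_1$ unless $\bar x$ is active and $y$ lies in the sort of $x_l$. We claim that \emph{if $g$ has an $l$-switch $A_l$ for every $l\in[k]$, then $g$ is rigid.}

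Put $p_0=x_1$ and $p_l=A_l(p_{l-1},x_2,\dots,x_k,y)$. If $\bar x$ is inactive, then $p_k=x_1$. If $\bar x$ is active and $y$ is in the sort of $x_l$, then $p_k=A_l(\bar x,y)$. So $p_k$ agrees with $g(\bar x)$ whenever two of the $k+1$ variables are equal, and \eqref{equal} gives $p_k=g(\bar x)$. Hence $A_l(\bar x,y)=g(\bar x)$ whenever $y$ is in the sort of $x_l$.

For $l\ge2$, \eqref{equal} also shows that $A_l$ is unchanged when $x_l$ and $y$ are interchanged. So $g(\bar x)$ is unchanged when $x_l$ is replaced by another element of its sort, which proves the claim.

\textbf{Step 3: constructing switches.} Since $s$ is not rigid, there are $f\in M$ and an active tuple at which the value of $f$ changes when the second entry is changed within its sort.

Let $r$ be any nontrivial $1$-term. This change of entry can be made by a sequence of $r$-steps, and one of the steps changes the value of $f$. So there are $k$-ary terms $\bar q=(q_2,\dots,q_k)$ such that, with $r'=r(x_2,\bar q)$, the $1$-term
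\[
g=\Lambda_f\big(f(x_1,r',x_3,\dots,x_k)\big)
\]
is nontrivial.

For $l\ne2$, we obtain an $l$-switch for $g$ by replacing $x_l$ with $y$ inside $r'$. Indeed, if $\bar x$ is active and $y$ is not in the sort of $x_l$, then the modified $r'$ is evaluated at an inactive tuple and equals $x_2$. If $\bar x$ is inactive, then so is the tuple of arguments of $f$. In both cases the result is $\Lambda_f(f)=x_1$. Similarly, if $r$ has a $1$-switch $R$, then replacing $r'$ by $R(x_2,\bar q,y)$ gives a $2$-switch for $g$.

Carry out this construction with $r=s$, to get a nontrivial term with a $1$-switch. Then repeat it with that term as $r$. The result is nontrivial and has all $k$ switches, so it is rigid by Step 2. This is the desired contradiction.
\end{proof}

\begin{prop}\label{group}
If $\Theta$ as in Lemma \ref{disp} exists, then $\Var(\bB)$ contains a model $\bG_{G,\gamma}$.
\end{prop}
\begin{proof}
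By Lemma \ref{one-sort} we may assume that $B=B_1\cup\{a_2,\dots,a_k\}$, with $a_2,\dots,a_k$ immovable. The only tuples that can be moved are the active tuples with first entry in $B_1$. These are fixed by $\Theta$, so they are reversible. Hence every idempotent of $M$ is trivial, and $M$ is a group.

On such tuples an $l$-term with $l\ge2$ equals $x_l$. So for $f,u\in M$ and $l$-terms $g_l$,
\begin{equation}\label{step}
f(u,g_{\sigma2},\dots,g_{\sigma k})=\sigma(f)*u.
\end{equation}
Degenerate steps do nothing. Thus, for any nontrivial $f\in M$, every element of $M$ is a product of elements $\sigma(f)$. So $M$ has no invariant subgroups except $1$ and $M$.

Now map each $1$-term to itself, and each $l$-term with $l\ge2$ to $l$. By \eqref{step}, this is a homomorphism from the free algebra of $\Var(\bB)$ on $k$ generators onto $\bG_{M,s}$.
\end{proof}

\subsection{Uniqueness and pseudovarieties}

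\begin{prop}\label{persist}
Suppose $\bA$ is clone-minimal and $\Var(\bA)$ contains a model. Then this model lies in $\Var(\bC)$ for every nontrivial $\bC\in\Var(\bA)$.
\end{prop}
\begin{proof}
The identity $s(x_1,s(\bar x),x_3,\dots,x_k)\approx x_1$ fails in $\bB_\rho$, but holds when $L=\emptyset$. So if the model is $\bB_\rho$, then by Proposition \ref{absorb} we can apply Proposition \ref{cons} to $\bC$. It gives a nontrivial $k$-element algebra in $\Var(\bC)$. By the uniqueness of such an algebra in $\Var(\bA)$, it is isomorphic to $\bB_\rho$.

The other models are generated by $\bar o=(1,2,\dots,k)$, where $1$ means $1_G$ in the second family. It suffices to show that $l$-terms $r,r'$ which agree on $\bC$ also agree at $\bar o$. This is clear if the $l$th entry of $\bar o$ is immovable. In the remaining cases we use Proposition \ref{absorb}.
\begin{itemize}
\item In $\bD_k$, we have $r(\bar o)=1$ exactly when $r$ is trivial.
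\item In $\bG_{G,\gamma}$, the term $r^{*|G|}$ is trivial. So $r^{*(|G|-1)}*r'$ is trivial on $\bC$, hence on the model, and $r(\bar o)=r'(\bar o)$.
\item In $\bM_k$, let $s_m$ be $s$ with $x_1$ and $x_m$ interchanged. The active values of $(x_1,x_2,s_3,\dots,s_k)$ are exactly the automorphic images of $\bar o$. So $r(\bar o)=l$ exactly when $r(x_1,x_2,s_3,\dots,s_k)$ is trivial.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{cons}, \ref{meld} and \ref{group}, with Lemmas \ref{block} and \ref{disp}, provide a generator and a model. The absorption identities agree by Proposition \ref{absorb}. The converse is Proposition \ref{model-min} together with Corollary \ref{rho-min}.

It remains to prove that the type is unique. The family can be read from the absorption identities of the clone, as follows.
\begin{itemize}
\item Only in family 1 is $f(x_1,g,x_3,\dots,x_k)$ nontrivial for some $1$-terms $f,g$.
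\item Among the other families, only family 2 has a nontrivial $1$-term with a trivial $*$-power.
\item In $\bM_k$, but not in $\bD_k$, there are a nontrivial $1$-term $f$ and $l$-terms $g_l$ with $f(x_1,g_2,\dots,g_k)$ trivial.
\end{itemize}
In family 1, the relation $\rho$ is determined by Proposition \ref{cons}. In family 2, two algebras in $\Var(\bA)$ that are term equivalent to models generate the same variety, by Proposition \ref{persist}. By Proposition \ref{model-min} they give the same group with the same action.
\end{proof}

The next argument follows the construction of a pseudovariety of minimal bounded width algebras in \cite{brady-width}.

\begin{proof}[Proof of Theorem \ref{pseudo}]
Models of the same type are term equivalent up to isomorphism, so fix one model $\bA_0$ of the given type. Let $\bA_0,\bA_1,\dots$ list, up to isomorphism, the clone-minimal algebras $(A_i,s_i)$ whose varieties contain $\bA_0$.

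Call $(f_0,\dots,f_n)$ \emph{good} if $f_0=s_0$, each $f_i$ is a $k$-ary generator of $\Clo(\bA_i)$, and $\prod_{i\le n}(A_i,f_i)$ is clone-minimal. Initial segments of good sequences are good, by Proposition \ref{absorb}.

Good sequences exist for every $n$. To see this, take a minimal subclone of the clone of $\prod_{i\le n}\bA_i$. All the factors satisfy the same absorption identities, so this subclone is nontrivial on each of them. It therefore contains a $k$-ary operation acting as $s_0$ on $A_0$, and the components of that operation form a good sequence.

By K\"onig's lemma there is an infinite sequence all of whose initial segments are good. Let $\cP$ be membership in the pseudovariety generated by the resulting algebras $(A_i,f_i)$. Its nontrivial members are clone-minimal by Proposition \ref{absorb}, which gives (N2). Proposition \ref{persist} gives (N3), and (N4) holds by construction. By Theorem \ref{main}, each minimal clone generated by a semiprojection meets the property of its own type and no other.
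\end{proof}

\section{The obstruction to a polynomial time test}\label{s-hard}

Let $\bE$ be the model $\bB_\rho$ in which $\rho$ has a single pair off the diagonal. We rename its universe $\{0,1,3,\dots,k\}$. Then $s(0,1,b_3,\dots,b_k)=1$ when $b_3,\dots,b_k$ is an ordering of $3,\dots,k$, and no other tuple is moved.

We reduce from the truth of quantified Boolean formulas, which is $\mathrm{PSPACE}$-complete \cite{sm}. The idea of collecting hypotheses along the branches of a derivation comes from Statman's proof \cite{statman} that intuitionistic propositional logic is $\mathrm{PSPACE}$-hard.

Let $\Phi=Q_1p_1\cdots Q_np_n\,(C_1\wedge\dots\wedge C_m)$, where the clauses $C_j$ are sets of literals. By adding a dummy variable, we may assume that $Q_1=\exists$ and $C_1=\{p_1\}$. The algebra $\bA_\Phi$ has the following elements:
\begin{itemize}
\item $a=w_0$, and $w_j,q_j$ for $1\le j\le m$;
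\item $v_\lambda$ for each literal $\lambda$;
\item $c_4,\dots,c_k$;
\item a \emph{label} $z_r$ for each \emph{rule} $r$ in the table below.
\end{itemize}
Put $T_i=\{v_{p_i},v_{\neg p_i}\}$ if $Q_i=\exists$, and $T_i=\{v_{\neg p_i}\}$ if $Q_i=\forall$. Put $T_{n+1}=\{w_m\}$.
\begin{center}
\begin{tabular}{l|l|l|l}
rule & source & target & triggers\\\hline
$\lambda\in\{p_i,\neg p_i\}$ & $v_{p_i}$ if $Q_i=\forall$ and $\lambda=\neg p_i$; otherwise $a$ & $v_\lambda$ & $\{v_\lambda\}\cup T_{i+1}$\\
$j\in[m]$ & $w_{j-1}$ & $w_j$ & $\{w_j,q_j\}$\\
$(\lambda,j)$ with $\lambda\in C_j$ & $z_\lambda$ & $q_j$ & $\{q_j\}$
\end{tabular}
\end{center}
Define $s(\bar b)$ to be the target of $r$ if $b_1$ is the source of $r$, $b_2$ is a trigger of $r$, and $b_3,\dots,b_k$ is an ordering of $z_r,c_4,\dots,c_k$. Otherwise put $s(\bar b)=b_1$. This is a semiprojection, and for fixed $k$ its table has polynomial size.

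Labels and the $c_l$ are never targets or triggers. We have $O(z_\lambda)=\{z_\lambda\}\cup\{q_j:\lambda\in C_j\}$, and all other labels are immovable. In particular, no rule has its source in the orbit of its label.

\begin{lem}\label{local}
The algebra $\bA_\Phi$ contains a copy of $\bE$ and satisfies all $k$-variable identities of $\bE$. Hence every term which is nontrivial on $\bE$ generates $s$ on $\bA_\Phi$, and $\bA_\Phi$ is clone-minimal if and only if every term trivial on $\bE$ is trivial on $\bA_\Phi$.
\end{lem}
\begin{proof}
An inactive tuple generates a projection algebra, which lies in $\Var(\bE)$. An active tuple consists of the source, a trigger and the label of a rule $r$, together with the $c_l$. Adding the target gives a subalgebra in which only $r$ applies. Indeed, the only other label that can be present is $z_\lambda$, when $r=(\lambda,j)$, and then the source of $\lambda$ is absent.

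If the trigger is the target, this subalgebra is a copy of $\bE$. Otherwise it is isomorphic to the subalgebra $(E\times\{+\})\cup\{(1,-)\}$ of the product of $\bE$ with a projection algebra $\{+,-\}$. This proves the first sentence. The second follows because $\bE$ is clone-minimal and $s$ is $k$-ary.
\end{proof}

For an element $b$, let $D_b(\Sigma)$, indexed by the sets $\Sigma$ of labels, be the least family of sets such that:
\begin{itemize}
\item $b\in D_b(\Sigma)$, and $O(z)\subseteq D_b(\Sigma)$ for all $z\in\Sigma$;
\item if the source of $r$ is in $D_b(\Sigma)$ and some trigger of $r$ is in $D_b(\Sigma\cup\{z_r\})$, then the target of $r$ is in $D_b(\Sigma)$.
\end{itemize}

\begin{lem}\label{derive}
The algebra $\bA_\Phi$ is clone-minimal if and only if $D_b(\emptyset)=\{b\}$ for every $b$.
\end{lem}
\begin{proof}
Use one variable $x_d$ for each element $d$. The \emph{value} of a term is what it returns in $\bA_\Phi$ when each $x_d$ is set to $d$.

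We first claim that each $d\in D_b(\Sigma)$ is the value of a term with the following property: it does not evaluate to $1$ in $\bE$ under any assignment with $x_b\mapsto0$ and $x_z\mapsto$ an element of $\{3,\dots,k\}$ for all $z\in\Sigma$. For $d=b$ use $x_b$. For $d\in O(z)$ use a term with leading variable $x_z$. For an application of a rule $r$ use $s(g_1,g_2,x_{z_r},x_{c_4},\dots,x_{c_k})$, where $g_1$ and $g_2$ are the terms for the source and the trigger. This step never moves in $\bE$ under such an assignment, since $x_{z_r}\in\{3,\dots,k\}$ forces $g_2\ne1$. The claim follows by induction.

When $\Sigma=\emptyset$ the resulting term has leading variable $x_b$, so it is trivial on $\bE$. If $d\ne b$, then $\bA_\Phi$ is not clone-minimal, by Lemma \ref{local}.

Conversely, suppose that $D_b(\emptyset)=\{b\}$ for all $b$, and take a term which is nontrivial on $\bA_\Phi$. After identifying and renaming variables, it has leading variable $x_b$ and a value other than $b$, for some movable $b$. To see that it is nontrivial on $\bE$, apply the following claim with $\Sigma=\emptyset$.

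\emph{If $b\notin\Sigma$ and the value of $g$ is outside $D_b(\Sigma)\cup\{c_4,\dots,c_k\}$, then $g$ evaluates to $1$ in $\bE$ under some assignment with $x_b\mapsto0$, $x_{c_l}\mapsto l$, and $x_z\mapsto3$ for all $z\in\Sigma$.}

We use induction on $g$. Suppose its leading variable is $x_d$ with $d\ne b$. Then $d\notin\Sigma\cup\{c_4,\dots,c_k\}$, and we may send $x_d$ to $1$.

Otherwise $g=s(g_1,\dots,g_k)$, with leading variable $x_b$. If the value of $g_1$ is outside $D_b(\Sigma)$, apply the induction hypothesis to $g_1$. If it is inside, then this step applies a rule $r$, and the value of $g_2$ is a trigger outside $D_b(\Sigma\cup\{z_r\})$. We have $z_r\ne b$, because the source of $r$ lies in $O(b)$. So the induction hypothesis gives an assignment with $g_2=1$ and $x_{z_r}\mapsto3$.

The leading variables of $g_3,\dots,g_k$ are $x_{z_r},x_{c_4},\dots,x_{c_k}$ in some order, since these elements are never targets. So $g_3,\dots,g_k$ evaluate to an ordering of $3,\dots,k$. As $g_1$ evaluates to $0$ or $1$, we get $g=1$.
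\end{proof}

\begin{lem}\label{qbf}
The algebra $\bA_\Phi$ is clone-minimal if and only if $\Phi$ is false.
\end{lem}
\begin{proof}
Let $b\ne a$, and let $\Sigma_b$ be the set of labels of the rules with source $b$. By the table, no trigger of such a rule lies in $\{b\}\cup\bigcup_{z\in\Sigma_b}O(z)$. Induction on derivations gives $D_b(\Sigma)=\{b\}\cup\bigcup_{z\in\Sigma}O(z)$ for all $\Sigma\subseteq\Sigma_b$. So $D_b(\emptyset)=\{b\}$, and only $b=a$ matters.

For a set $\Lambda$ of literals, let $\Phi_{n+1}(\Lambda)$ assert that every clause meets $\Lambda$. Let $\Phi_i(\Lambda)$ be the disjunction (if $Q_i=\exists$) or the conjunction (if $Q_i=\forall$) of $\Phi_{i+1}(\Lambda\cup\{p_i\})$ and $\Phi_{i+1}(\Lambda\cup\{\neg p_i\})$. Then $\Phi$ is equivalent to $\Phi_1(\emptyset)$. Given $\Sigma$, put $\Lambda=\{\lambda:z_\lambda\in\Sigma\}$.

If $\Phi_i(\Lambda)$ holds, then $T_i$ meets $D_a(\Sigma)$. For $i=n+1$, apply the rules $1,\dots,m$ in turn. For smaller $i$, use downward induction, applying one of the rules $p_i,\neg p_i$ if $Q_i=\exists$, and both in succession if $Q_i=\forall$. So if $\Phi$ is true, then $D_a(\emptyset)\ne\{a\}$.

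In the other direction, a simultaneous induction on derivations proves the following for $d\in D_a(\Sigma)$:
\begin{itemize}
\item if $d$ is a label, then $d\in\Sigma$;
\item if $d=q_j$, then $C_j$ meets $\Lambda$;
\item if $d=w_j$, then each of $C_1,\dots,C_j$ meets $\Lambda$;
\item if $d=v_\lambda$ with $\lambda\in\{p_i,\neg p_i\}$, then $\Phi_{i+1}(\Lambda\cup\{\lambda\})$ holds;
\item if $d\in T_i$, then $\Phi_i(\Lambda)$ holds.
\end{itemize}
For the fourth item, either kind of trigger in $D_a(\Sigma\cup\{z_\lambda\})$ yields $\Phi_{i+1}(\Lambda\cup\{\lambda\})$. For the fifth with $Q_i=\forall$, the source $v_{p_i}$ of the rule $\neg p_i$ supplies the other conjunct.

Now take $\Sigma=\emptyset$. Since $C_1=\{p_1\}$, the only element other than $a$ that can lie in $D_a(\emptyset)$ is $v_{p_1}$. If it does, then $\Phi$ is true. Lemma \ref{derive} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
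Lemma \ref{qbf} gives the hardness, since $\mathrm{PSPACE}$ is closed under complement.

Suppose that a coarse classification exists. Let $\cP$ be the property on its list that is held by a nontrivial operation of $\bE$. By (N3), all nontrivial operations with $\cP$ have the same arity $N$. By Proposition \ref{absorb}, $\bA_\cP$ has a nontrivial $k$-ary term operation, because $\bE$ does. We claim that $\bA_\Phi$ is clone-minimal if and only if some $N$-ary term $f$, nontrivial on $\bE$, has property $\cP$ on $\bA_\Phi$.

If $\bA_\Phi$ is clone-minimal, then some nontrivial term $f$ has a property on the list. This term is nontrivial on the subalgebra $\bE$, and by (N4) it has the same property there. So the property is $\cP$.

Conversely, suppose that $f$ is as in the claim, but that $\bA_\Phi$ is not clone-minimal. By Lemma \ref{local}, $\Clo(f)=\Clo(\bA_\Phi)$ contains a nontrivial $g$ which is trivial on $\bE$. By the same lemma, $g$ is trivial on all assignments with at most $k$ values. By (N2), some nontrivial $f'\in\Clo(g)$ has $\cP$. All $k$-ary term operations of $f'$ are projections. By (N3) the same holds for $\bA_\cP$, a contradiction. This proves the claim.

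An $N$-generated subalgebra of $\bA_\Phi$ has at most $2N$ elements, since each new element is the target of a rule whose label is a generator. So only finitely many such subalgebras occur up to isomorphism, over all $\Phi$. One fixed finite list of terms therefore represents every $N$-ary term operation of every $\bA_\Phi$. By (N1), we can test those terms on the list that are nontrivial on $\bE$, and so decide $\Phi$, in polynomial time.
\end{proof}

\end{document}
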